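\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{remark*}{Remark}

\newcommand{\pnum}[1]{\textup{(#1)}}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\EE}{\mathcal E}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\capa}{\operatorname{cap}}

\begin{document}

\title{Entire functions with integer-valued derivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a transcendental entire function such that
$f,f',\ldots,f^{(s-1)}$ take integer values on $\NN$.
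Gelfond's problem asks for the infimum $\theta_s$ of the exponential
types of such functions.
We prove that $\theta_s=\gamma s$ for every $s\geq 2$, where
$\gamma=0.843\ldots$ is Pisot's constant, provided that either the
Bombieri--Dwork conjecture or Christol's conjecture holds.
Unconditionally, there are uncountably many such functions of type
$\gamma s$, and one of smaller type would produce an irreducible
$G$-operator with no Frobenius structure at any large prime.
\end{abstract}

\maketitle

\section{Introduction}

In 1929, Gelfond \cite{gelfond} extended P\'olya's theorem on the function
$2^z$ to functions whose derivatives are also integer-valued.
Say that an entire function $f$ is \emph{$s$-times integer-valued} if
$f^{(j)}(n)\in\ZZ$ for all $0\leq j<s$ and $n\in\NN$, and write
$\tau(f)=\limsup_{t\to\infty}t^{-1}\log\max_{|z|=t}|f(z)|$
for its exponential type.

\begin{theorem*}[Gelfond]
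Let $f$ be an entire function. Suppose that
\begin{enumerate}
\item[\pnum{i}] $f$ is $s$-times integer-valued, and
\item[\pnum{ii}] $\tau(f)<s\log\big(1+e^{(1-s)/s}\big)$.
\end{enumerate}
Then $f$ is a polynomial.
\end{theorem*}

Gelfond's problem is to find the best constant in (ii), that is, the infimum
$\theta_s$ of the types of transcendental $s$-times integer-valued functions.
P\'olya's theorem gives $\theta_1=\log 2$, and to our knowledge no other
value has been determined.
The lower bound was improved by Selberg \cite{selberg},
by Bundschuh and Zudilin \cite{bz}, who also proved $\theta_s\leq \pi s/3$,
and by Welter \cite{welter}; see \cite[\S3.2]{waldschmidt}.
Since $f^{(j)}(n)/j!$ is the $j$th divided difference of $f$ at
$(n,\ldots,n)$, condition (i) is the confluent counterpart of the
integrality of divided differences studied by
Pila and Rodriguez Villegas \cite{prv} and by O'Desky \cite{odesky},
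whose paper was our starting point.

Let $K_t=\{e^w:|w|\leq t\}$. \emph{Pisot's constant} $\gamma=0.843\ldots$
is the number for which $K_\gamma$ has logarithmic capacity $1$.
Pisot \cite{pisot} showed that an integer-valued entire function of type
less than $\gamma$ is an exponential polynomial.
Our main theorem reaches the type $\gamma s$ for each individual $s\geq2$.

\begin{theorem}\label{thm:main}
Let $s\geq 2$ and let $f$ be an entire function. Suppose that
\begin{enumerate}
\item[\pnum{i}] $f$ is $s$-times integer-valued, and
\item[\pnum{ii}] $\tau(f)<\gamma s$.
\end{enumerate}
Then the series $F_j=\sum_{n\geq0}f^{(j)}(n)x^n$, $0\leq j<s$,
are $G$-functions. If moreover
\begin{enumerate}
\item[\pnum{iii}] each irreducible factor of their minimal differential
equations has a Frobenius structure at infinitely many primes,
\end{enumerate}
then $f$ is a polynomial.
\end{theorem}

The terms in (iii) are defined in \S\ref{sec:background}.
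The constant in (ii) is optimal.

\begin{theorem}\label{thm:sharp}
For every $s\geq1$ there are uncountably many $s$-times integer-valued
entire functions of type $\gamma s$, and only countably many of smaller
type. In particular $\theta_s\leq\gamma s$.
\end{theorem}

Condition (iii) holds for all equations of geometric origin, for instance
when the $F_j$ are algebraic or are diagonals of rational functions.
Each of two standard conjectures, recalled in \S\ref{sec:geometry},
therefore makes it automatic.

\begin{corollary}\label{cor:main}
Assume either the Bombieri--Dwork conjecture or Christol's conjecture.
Then $\theta_s=\gamma s$ for every $s\geq 2$, and the infimum is attained.
\end{corollary}

Theorems \ref{thm:main} and \ref{thm:sharp} do not depend on any conjecture,
but the equality $\theta_s=\gamma s$ does: we have not been able to deduce
(iii) from (i) and (ii).
What is proved unconditionally is that a failure of this equality for a
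single $s\geq2$ would refute both conjectures.

\subsection{Outline of the paper}

The first part (\S\ref{sec:padic}) is nonarchimedean.
We show that if an irreducible Fuchsian system has a Frobenius structure at
a large prime $p$, and $u\log x+v$ solves it up to elementary terms with $u$
not rational, then the power series $u$ and $v$ are not both $p$-adically
bounded (Theorem~\ref{thm:log}).
The principle that Frobenius slopes govern the growth of solutions is
Dwork's (cf.\ \cite{ct}), and Proposition~\ref{prop:growth} is modelled on
the slope estimates of de Jong \cite[Corollary~8.2]{dejong} and
Tsuzuki \cite{tsuzuki}.
We prove it directly from the compactness of Dwork's operator $\psi$.

The second part (\S\ref{sec:arch}) is archimedean.
We spread each zero of order $s$ into $s$ simple zeros and apply Pisot's
method. This gives a sharp Schwarz lemma, from which we deduce that $f$
satisfies a linear difference equation.
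Producing such an equation by Siegel's lemma is an idea of
Gramain \cite{gramain} and of Perelli and Zannier \cite{pz}, and
Zannier \cite{zannier} first brought the arithmetic of $G$-functions to bear
on it, in the setting of the Hall--Ruzsa theorem.
Theorem~\ref{thm:sharp} is also proved in this part.

In the third part (\S\ref{sec:proof}) we observe that differentiating the
difference equation yields a logarithmic solution of the kind excluded in
\S\ref{sec:padic}. This proves Theorem~\ref{thm:main}.
The last section (\S\ref{sec:geometry}) treats equations of geometric origin
and proves Corollary~\ref{cor:main}.

\subsection*{Notation}
We put $\NN=\{0,1,2,\ldots\}$ and fix embeddings of $\Qb$ into $\CC$ and
into each $\CC_p$. For an entire function $g$ we write
$\|g\|_\tau=\sup_z|g(z)|e^{-\tau|z|}$ and $(Sg)(z)=g(z+1)$.
We write $\partial=x\,d/dx$.
A vector is called rational if its entries are rational functions.
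The letter $C$ denotes positive constants, which may change from line to line.

\section{Background from complex and \texorpdfstring{$p$}{p}-adic analysis}
\label{sec:background}

\subsection{Entire functions and capacity}

If $\|g\|_\tau<\infty$, the Borel transform
$\widehat g(w)=\sum_k g^{(k)}(0)w^{-k-1}$ converges for $|w|>\tau$, and for
$t>\tau$ we have (cf.\ \cite[Chapter~5]{boas})
\begin{equation}\label{eqn:borel}
g(z)=\frac1{2\pi i}\oint_{|w|=t}e^{zw}\,\widehat g(w)\,dw,
\qquad
\max_{|w|=t}|\widehat g(w)|\leq\frac{\|g\|_\tau}{t-\tau}.
\end{equation}
By Carleman's formula, the sum of the reciprocals of the zeros of $g\neq0$
in $[1,X]$ is at most $(\tau(g)/\pi+o(1))\log X$.
This gives \emph{Carlson's theorem} with multiplicities:
if $\tau(g)<\pi \ell$ and $g$ vanishes to order at least $\ell$ at all large
integers, then $g=0$.

For $0<t<\pi$ the set $K_t$ is a closed Jordan domain, and $\capa K_t$ is
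continuous and strictly increasing in $t$.
Its area exceeds $\pi t^2$, so $\capa K_t>t$ and $\gamma<1$.
We use two further facts about a closed Jordan domain $K$
(cf.\ \cite[\S\S5.5, 6.3]{ransford}).
First, the least sup norm on $K$ of a monic polynomial of degree $N$ is at
least $(\capa K)^N$, and its $N$th root tends to $\capa K$.
Second (Bernstein--Walsh), for each open set $\Omega\supset K$ there are $C$
and $\kappa<1$ such that every holomorphic function $g$ on $\Omega$ lies
within $C\kappa^N\sup_\Omega|g|$ on $K$ of a polynomial of degree less than $N$.

\subsection{Differential systems}

To a system $\partial y=Ay$ with $A\in M_r(\Qb(x))$ we attach the module of
row vectors $c$ with the operator $\nabla c=\partial c+cA$, so that
$\partial(cy)=(\nabla c)y$.
We call $A$ \emph{irreducible} if this module has no proper nonzero
$\nabla$-stable subspace. By specialization, this property persists under
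any extension of the constant field $\Qb$.
We call $A$ \emph{Fuchsian} if all its singularities on $\PP^1$ are regular.

If the derivatives of a power series span a finite-dimensional
$\Qb(x)$-vector space, the composition factors of that differential module
are the \emph{irreducible factors} of its minimal equation.
Such a series is a $G$-function if it has integer coefficients and positive
radius of convergence. By theorems of Chudnovsky and Katz, its irreducible
factors are then Fuchsian with rational exponents (cf.\ \cite{andre,dgs}).

\subsection{Frobenius structures}

Let $L\subset\CC_p$ be a finite Galois extension of $\QQ_p$, and let $q=p^h$
with $h$ a positive multiple of $[L:\QQ_p]$.
Let $\Sigma\subset L$ be a set of solutions of $a^q=a$ containing $0$.
For $\rho\in p^{\QQ}$ with $\rho\leq1$, put
\[
U_\rho=\{x\in\CC_p:|x|\leq1/\rho,\ |x-a|\geq\rho\text{ for all }a\in\Sigma\}.
\]
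The complement of $U_1$ in $\PP^1$ is a finite union of residue discs, the
\emph{excluded discs}.
Let $R_\rho$ be the Banach algebra of analytic functions on $U_\rho$ defined
over $L$, with sup norm $|\cdot|_\rho$, and let $R=\bigcup_{\rho<1}R_\rho$.
The ring $R$ is a principal ideal domain whose units are the elements with
no zero on $U_1$. Let
\[
\EE=\Big\{\sum_{n\in\ZZ}a_nx^n:\ a_n\in L,\ \sup|a_n|<\infty,\
\lim_{n\to-\infty}a_n=0\Big\},
\]
with norm $|\sum a_nx^n|=\sup|a_n|$.
This is a complete field containing $L(x)$ and all bounded power series.
We have $R\subset R_1\subset\EE$, and the second inclusion is isometric.
The norm of a vector or matrix is the largest norm of an entry.

On $\EE$ define $\varphi(\sum a_nx^n)=\sum a_nx^{qn}$ and
$\psi(\sum a_nx^n)=\sum a_{qn}x^n$. Then
\begin{equation}\label{eqn:psi}
\psi(y\,\varphi(y'))=\psi(y)\,y',\qquad
|y|=\max_{0\leq j<q^k}|\psi^k(x^{-j}y)|.
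\end{equation}
If $\rho<1$ exceeds $|1-\zeta|$ for all $q$th roots of unity $\zeta$, then
$U_\rho$ is the preimage of $U_{\rho^q}$ under $x\mapsto x^q$.
The formula $(\psi y)(x^q)=q^{-1}\sum_\zeta y(\zeta x)$ then shows that
$\psi\colon R_\rho\to R_{\rho^q}$ is bounded.
In particular $\varphi$ and $\psi$ both preserve $R$.
Since $L$ is locally compact, Mittag-Leffler expansions show that a bounded
sequence in $R_{\rho^q}$ has a subsequence converging in $R_\rho$.

A system $A$ has a \emph{Frobenius structure at $p$} if, for some $L$, $q$ and
$\Sigma$, the entries of $A$ lie in $R$ and there is $H\in GL_r(R)$ with
\begin{equation}\label{eqn:frob}
\partial H=AH-qH\varphi(A).
\end{equation}
In other words, the system underlies an overconvergent $F$-isocrystal.
We write
\[
H_k=H\varphi(H)\cdots\varphi^{k-1}(H).
\]
One may always enlarge $L$ and $\Sigma$, after replacing $(q,H)$ by a suitable
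$(q^k,H_k)$.

A system is \emph{solvable} if it has a fundamental matrix converging on the
open unit disc about a generic point.
A system with a Frobenius structure is solvable, and solvability passes to
subquotients (cf.\ \cite{dgs,kedlayabook}).
We need the following two theorems.

\begin{theorem*}[Christol {\cite{christol84}}; cf.\ {\cite[\S13.7]{kedlayabook}}]
Consider a solvable system over $L(t)$ with no pole in $0<|t|<1$, and with at
worst a regular singularity at $0$ whose exponents lie in $\QQ\cap\ZZ_p$.
Then it has a fundamental matrix $Y(t)t^\Lambda$, where $\Lambda$ is constant
with rational eigenvalues, and $Y$ and $Y^{-1}$ are analytic on $0<|t|<1$ and
meromorphic at $0$.
\end{theorem*}

\begin{theorem*}[Kedlaya]
Let $A\in M_r(R)$ and $H\in GL_r(R)$ satisfy \eqref{eqn:frob}.
\begin{enumerate}
\item[\pnum{a}] \textup{(Finiteness \cite{kedlayafinite}.)}
The $L$-vector space $R^r/(\partial-A)R^r$ is finite-dimensional.
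\item[\pnum{b}] \textup{(Full faithfulness \cite[Theorem~1.1]{kedlayaff}.)}
If $y\in R_1^r$ satisfies $\partial y=Ay$ and $y=H\varphi(y)$,
then $y\in R^r$.
\end{enumerate}
\end{theorem*}

\section{The \texorpdfstring{$p$}{p}-adic size of logarithmic solutions}
\label{sec:padic}

In this section we prove the following.

\begin{theorem}\label{thm:log}
Let $A\in M_r(\Qb(x))$ be irreducible and Fuchsian with rational exponents.
Let $u$ and $v$ be column vectors of power series over a number field such that
\[
\partial u-Au\qquad\text{and}\qquad\partial v-Av+u
\]
are rational, but $u$ is not.
If $p$ is sufficiently large and $A$ has a Frobenius structure at $p$,
then the coefficients of $u$ and $v$ are not both $p$-adically bounded.
\end{theorem}

\subsection{A comparison lemma}

The first lemma belongs to the comparison theory of algebraic and
overconvergent connections (cf.\ \cite{bc}). We prove the form we need.

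\begin{lemma}\label{lem:compare}
Let $A$ be irreducible and Fuchsian with rational exponents, let
$\omega\in\Qb(x)^r$, and let $p$ be large in terms of $A$ and $\omega$.
Suppose that $A$ is solvable, that $L$ contains the finite poles of $A$ and
$\omega$, and that their entries lie in $R$. Then:
\begin{enumerate}
\item[\pnum{a}] every $y\in R^r$ with $\partial y-Ay=\omega$ is rational;
\item[\pnum{b}] the only $\nabla$-stable $R$-submodules of $R^r$ are $0$ and $R^r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Z$ consist of $0$, $\infty$ and the poles of $A$ and $\omega$.
For large $p$, the points of $Z$ lie in distinct residue discs and all
exponents lie in $\ZZ_p$.
Let $D$ be an excluded disc. Choose a coordinate $t=x-a$ or $t=1/x$ on $D$,
centred at the point of $Z$ in $D$ if there is one.
Let $Yt^\Lambda$ be given by Christol's theorem.
Any element of $R$ restricts to a Laurent series in $t$ converging on some
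annulus $\rho<|t|<1$.

(a) Put $w=Y^{-1}y=\sum_kw_kt^k$.
Then $t\,dw/dt-\Lambda w=(t/x)(dx/dt)\,Y^{-1}\omega$ has only finitely many
terms of negative degree.
So for $k$ very negative we have $(k-\Lambda)w_k=0$, and hence $w_k=0$.
Thus $y$ extends meromorphically across every excluded disc.
A meromorphic function on $\PP^1$ is rational.

(b) Let $N$ be a stable submodule of rank $d\geq1$, and let the rows of a
matrix $P$ be a basis of $N$. Then $\partial P+PA=BP$ with $B\in M_d(R)$.
Let $c$ be the row vector of $d\times d$ minors of $P$.
On an annulus in $D$, the vector $c_1=c\cdot\bigwedge^dY$ satisfies
\[
t\,\frac{dc_1}{dt}+c_1\Lambda_1=b\,c_1,
\]
where $b$ is analytic and $\Lambda_1$, the matrix induced by $\Lambda$ on
$\bigwedge^d$, has rational eigenvalues.
After a constant change of basis, $\Lambda_1$ is upper triangular.
The first nonzero entry $g$ of $c_1$ then satisfies
$t\,dg/dt=(b-\lambda)g$ for an eigenvalue $\lambda$, so $g$ has no zero on the
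annulus. The vector $c_2=c_1/g$ is analytic there and satisfies
$t\,dc_2/dt+c_2(\Lambda_1-\lambda)=0$, so its Laurent expansion is finite.

It follows that the ratios of the nonzero entries of $c$ extend
meromorphically across every excluded disc, and so are rational.
The span of $N$ over the fraction field of $R$ is therefore defined over
$L(x)$. Irreducibility gives $d=r$.
Finally $\partial\det P=(\tr B-\tr A)\det P$, so $\det P$ has no zero on $U_1$
and $N=R^r$.
\end{proof}

\subsection{The growth of Frobenius matrices}

The quotient $\EE/R$ is an $R$-module on which $\partial$, $\varphi$ and $\psi$
act.

\begin{proposition}\label{prop:growth}
Let $H\in M_r(R)$, and let $v\in(\EE/R)^r$ satisfy $(H\varphi-1)^mv=0$ for some
$m\geq1$. Suppose that $cv\neq0$ for every nonzero row vector $c\in R^r$.
Then $\sup_k|H_k|<\infty$.
\end{proposition}

\begin{proof}
Let $X$ be an $r\times m$ matrix over $\EE$ whose columns lift the vectors
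$(H\varphi-1)^iv$, $0\leq i<m$. Then
\[
H\varphi(X)=XJ+B,
\]
where $J$ has entries $0$ and $1$, and $B$ has entries in $R$.
Fix $\rho$ so close to $1$ that $H$ and $B$ are defined over $R_\rho$ and
$\psi$ maps $R_\rho$ to $R_{\rho^q}$.
For $0\leq j<q$ and row vectors $c\in R_\rho^r$, $b\in R_\rho^m$, put
\[
T_j(c,b)=\Big(\psi\big(x^{-j}cH\big),\ \psi\big(x^{-j}(bJ+cB)\big)\Big).
\]
Each $T_j$ is a bounded map $R_\rho^{r+m}\to R_{\rho^q}^{r+m}$.
If $(c',b')=T_j(c,b)$, then \eqref{eqn:psi} gives
\begin{equation}\label{eqn:error}
c'X-b'=\psi\big(x^{-j}(cX-b)\big)J,
\qquad\text{so}\qquad |c'X-b'|\leq|cX-b|.
\end{equation}

Let $\Omega_0$ consist of the pairs $(e_i,0)$, where $e_1,\ldots,e_r$ is the
standard basis, and let $\Omega_{k+1}=\bigcup_jT_j(\Omega_k)$.
Let $M_k$ be the maximum of $|\cdot|_\rho$ on the finite set $\Omega_k$.
The first components of the elements of $\Omega_k$ are the vectors
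$\psi^k(x^{-j}e_iH_k)$ with $0\leq j<q^k$.
Hence $|H_k|\leq M_k$ by \eqref{eqn:psi}, and it suffices to bound $M_k$.

Suppose that $M_k$ is unbounded. Then there is an infinite set of indices $k$
along which $M_{k+1}\geq M_k$ and $M_{k+1}\to\infty$.
For such $k$, choose an element of $\Omega_{k+1}$ of norm $M_{k+1}$.
Multiply it by a power $\lambda_k$ of $p$ to obtain $(c_k,b_k)$ with
$1/p<|(c_k,b_k)|_\rho\leq1$. Since the $T_j$ are bounded,
\[
|(c_k,b_k)|_{\rho^q}\leq C|\lambda_k|M_k\leq C.
\]
So a subsequence converges in $R_\rho^{r+m}$ to some $(c,b)\neq0$.
By \eqref{eqn:error} we have $|c_kX-b_k|\leq|\lambda_k|\,|X|\to0$, whence $cX=b$.
This forces $c\neq0$, and the first column gives $cv=0$ in $\EE/R$,
contrary to hypothesis.
\end{proof}

\subsection{Proof of Theorem \ref{thm:log}}

Suppose that $u$ and $v$ are bounded. Let $H$ be a Frobenius structure.
Enlarge $L$ and $\Sigma$ so that $u,v\in\EE^r$, both rational vectors in the
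statement have entries in $R$, and Lemma~\ref{lem:compare} applies with
$\omega=\partial u-Au$. Consider the $L$-vector spaces
\begin{align*}
\mathcal S&=\{y\in(\EE/R)^r:\partial y=Ay\},\\
\mathcal T&=\{(y,w)\in\mathcal S\times(\EE/R)^r:\partial w=Aw-y\}.
\end{align*}
The map $y\mapsto\partial\tilde y-A\tilde y$, where $\tilde y$ is a lift of $y$,
sends $\mathcal S$ to the finite-dimensional space $R^r/(\partial-A)R^r$.
Its kernel comes from the solutions of the system in $\EE^r$, so has dimension
at most $r$. Thus $\mathcal S$ is finite-dimensional, and
$\dim\mathcal T\leq2\dim\mathcal S$.

The class of $(u,v)$ lies in $\mathcal T$. By Lemma~\ref{lem:compare}(a) the
class of $u$ is nonzero. So the image $\mathcal S'$ of $\mathcal T$ in
$\mathcal S$ is nonzero.

By \eqref{eqn:frob} and the relation $\partial\varphi=q\varphi\partial$, the formula
\[
\Phi(y,w)=\big(H\varphi(y),\ q^{-1}H\varphi(w)\big)
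\]
defines an $L$-linear endomorphism of $\mathcal T$.
The induced map $H\varphi$ on $\mathcal S'$ is injective, having the left inverse
$y\mapsto\psi(H^{-1}y)$.
After enlarging $L$ and replacing $\Phi$ by a power, we can find an eigenvector
$y\in\mathcal S'$. Multiplying $H$ by a constant, we make its eigenvalue $1$.
Lift $y$ to a generalized eigenvector $(y,w)\in\mathcal T$ for the eigenvalue $1$.
Then, for some $m$,
\begin{equation}\label{eqn:eigen}
y\neq0,\qquad H\varphi(y)=y,\qquad(q^{-1}H\varphi-1)^mw=0.
\end{equation}

We claim that $cw\neq0$ for every nonzero row vector $c\in R^r$.
The set $\{c:cy=0\}$ is a proper $\nabla$-stable submodule of $R^r$, so it is
zero by Lemma~\ref{lem:compare}(b). The submodule
\[
N=\{c\in R^r:cw=c'y\text{ for some }c'\in R^r\}
\]
is also stable, because $cw=c'y$ implies $(\nabla c)w=(\nabla c'+c)y$.
If $N\neq0$, then $N=R^r$, and so $w=By$ with $B\in M_r(R)$.
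Substituting into $\partial w=Aw-y$ gives $(\partial B+BA-AB+I)y=0$, hence
$\partial B+BA-AB+I=0$. Taking traces gives $\partial(\tr B)=-r$.
This is impossible, since every element of $\partial\EE$ has constant term zero.
So $N=0$, which proves the claim.

By \eqref{eqn:eigen} we may now apply Proposition~\ref{prop:growth} to $q^{-1}H$
and $w$. We obtain
\[
|H_k|\leq C|q|^k\longrightarrow0 .
\]
Let $\tilde y\in\EE^r$ lift $y$. The vectors $\beta=\tilde y-H\varphi(\tilde y)$ and
$\eta=\partial\tilde y-A\tilde y$ lie in $R^r$. Iterating the definition of
$\beta$ gives
\[
\tilde y=\sum_{k\geq0}H_k\varphi^k(\beta)\in R_1^r .
\]
From \eqref{eqn:frob} we get $\partial\beta=A\beta+\eta-qH\varphi(\eta)$.
This says that the matrices
\[
\widetilde A=\begin{pmatrix}A&\eta\\0&0\end{pmatrix},\qquad
\widetilde H=\begin{pmatrix}H&\beta\\0&1\end{pmatrix}
\]
again satisfy \eqref{eqn:frob}.
The column vector $(\tilde y,1)\in R_1^{r+1}$ solves the system $\widetilde A$ and
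is fixed by $\widetilde H\varphi$.
By full faithfulness $\tilde y\in R^r$. Thus $y=0$, contradicting
\eqref{eqn:eigen}. \qed

\section{Interpolation at multiple nodes}\label{sec:arch}

Throughout this section $s\geq1$ is fixed, and constants may depend on it.

\subsection{A sharp Schwarz lemma}

\begin{proposition}\label{prop:schwarz}
Let $0<\tau<\gamma s$. There are $C,\delta>0$ with the following property.
If an entire function $g$ vanishes to order at least $s$ at $0,\ldots,N-1$,
where $N\geq 1$, and to order at least $j$ at $N$, where $0\leq j<s$, then
\[
|g^{(j)}(N)|\leq Ce^{-\delta N}\|g\|_\tau .
\]
\end{proposition}

\begin{proof}
The maximum principle on $|z-N|\leq1$ gives
$\|g/(z-N)^j\|_\tau\leq e^{2\tau}\|g\|_\tau$. So we may assume $j=0$. Put
\[
Q(z)=\prod_{n=0}^{N-1}\ \prod_{i=0}^{s-1}\frac{z-n-i/s}{z-n}.
\]
Then $gQ$ is entire and vanishes at $k/s$ for $0\leq k<sN$.
If $|z-n|\geq\frac12$ for all $0\leq n<N$, then
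\[
|Q(z)|\leq\exp\Big(s\sum_{n<N}|z-n|^{-1}\Big)\leq CN^{2s}.
\]
Using the maximum principle on the discs $|z-n|\leq\frac12$, we get
$\|gQ\|_\tau\leq CN^{2s}\|g\|_\tau$. Also
\[
Q(N)\geq s^{-s}\prod_{k=2}^N(1-1/k)^s=(sN)^{-s}.
\]

The function $h(z)=(gQ)(z/s)$ vanishes at $0,\ldots,sN-1$, and
$\|h\|_{\tau/s}=\|gQ\|_\tau$. Fix $t$ with $\tau/s<t<\gamma$.
Since $\capa K_t<1$, there is $\delta>0$ such that for every $N$ some monic
polynomial $T$ of degree $sN$ satisfies $|T|\leq Ce^{-2\delta N}$ on $K_t$.
By \eqref{eqn:borel},
\[
g(N)Q(N)=h(sN)=(T(S)h)(0)
=\frac1{2\pi i}\oint_{|w|=t}T(e^w)\,\widehat h(w)\,dw .
\]
Hence $|g(N)|\leq CN^{3s}e^{-2\delta N}\|g\|_\tau$.
\end{proof}

\begin{lemma}\label{lem:unique}
With $\tau,C,\delta$ as in Proposition~\ref{prop:schwarz}, let $g$ be
$s$-times integer-valued and vanish to order at least $s$ at $0,\ldots,N-1$,
where $N\geq1$. If $C\|g\|_\tau<e^{\delta N}$, then $g=0$.
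\end{lemma}

\begin{proof}
Suppose $g\neq0$. Since $\tau<\pi s$, Carlson's theorem shows that there is a
pair $(n,j)$ with $j<s$ and $g^{(j)}(n)\neq0$.
For the lexicographically first such pair we have $n\geq N$, and
Proposition~\ref{prop:schwarz} gives $0<|g^{(j)}(n)|<1$.
This is impossible for an integer.
\end{proof}

\subsection{A difference equation}

\begin{proposition}\label{prop:difference}
Let $f$ be $s$-times integer-valued with $\tau(f)<\gamma s$.
Then there are finitely many integers $c_{ab}$, not all zero, such that
\begin{equation}\label{eqn:difference}
\sum_{a,b\geq0}c_{ab}\,z^af(z+b)=0\qquad\text{for all }z\in\CC .
\end{equation}
\end{proposition}

\begin{proof}
Fix positive numbers with $\tau(f)<\tau_0<\tau<\gamma s$.
Let $N$ be large and $D=\lceil N^{2/3}\rceil$.
For $0\leq a,b<D$ the function $z^af(z+b)$ is $s$-times integer-valued, and
\[
\|z^af(z+b)\|_\tau\leq\|f\|_{\tau_0}\,e^{\tau_0b}\,
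\sup_{t\geq0}t^ae^{-(\tau-\tau_0)t}\leq e^{O(D\log D)} .
\]
Put $g=\sum_{a,b<D}c_{ab}z^af(z+b)$.
The conditions $g^{(j)}(n)=0$ for $j<s$ and $n<N$ are $sN$ linear equations in
$D^2\geq N^{4/3}$ unknowns. Their coefficients are integers, of size $e^{O(N)}$
by Cauchy's estimates.
Siegel's lemma gives a nonzero integer solution with
$|c_{ab}|\leq e^{O(N^{2/3})}$.
Then $\|g\|_\tau\leq e^{o(N)}$, so $g=0$ for large $N$ by Lemma~\ref{lem:unique}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sharp}}

Fix $\tau<\gamma s$ and $M>0$. Applying Lemma~\ref{lem:unique} to differences,
we see that an $s$-times integer-valued $f$ with $\|f\|_\tau\leq M$ is determined
by finitely many of the integers $f^{(j)}(n)$.
So only countably many such functions have type less than $\gamma s$.
It remains to construct uncountably many of type at most $\gamma s$.

Since $\capa K_\gamma=1$, the distance in $C(K_\gamma)$ from $x^N$ to the
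polynomials of lower degree is at least $1$.
By the Hahn--Banach theorem there is a complex measure $\mu_N$ on $K_\gamma$, of
total variation at most $1$, with $\int x^n\,d\mu_N=0$ for $0\leq n<N$ and
$\int x^N\,d\mu_N=1$. Using the principal logarithm, put
\[
h_N(z)=\int x^z\,d\mu_N(x).
\]
Let $\gamma<t<\pi$. On the interior of $K_t$, the function $x\mapsto x^z$ is
holomorphic and bounded by $e^{t|z|}$.
As $\mu_N$ annihilates polynomials of degree less than $N$, the
Bernstein--Walsh theorem gives
\[
\|h_N\|_t\leq C\kappa^N,\qquad C=C(t),\quad\kappa=\kappa(t)<1 .
\]
Averaging $h_N(z)$ with $\overline{h_N(\bar z)}$, we may assume that $h_N$ is real
on the real axis. For $0\leq j<s$ put
\[
B_{N,j}(z)=\frac{(z-N)^j}{j!}\,h_N(z)^s .
\]
Then $\sum_{N,j}\|B_{N,j}\|_\tau<\infty$ for every $\tau>\gamma s$.
Moreover $B_{N,j}^{(j)}(N)=1$, and $B_{N,j}^{(i)}(n)=0$ whenever $i<s$ and $(n,i)$
precedes $(N,j)$ lexicographically.

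Any series $f=\sum a_{N,j}B_{N,j}$ with $a_{N,j}\in[0,2)$ therefore has type at most
$\gamma s$. Choose the coefficients in lexicographic order.
At each step exactly two values of $a_{N,j}$ make $f^{(j)}(N)$ an integer, and
later choices do not change this integer.
This produces uncountably many distinct $s$-times integer-valued functions.
Only countably many of them can be polynomials, so $\theta_s\leq\gamma s$. \qed

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Let $s\geq2$ and $\ell=\lfloor s/2\rfloor$. Since $\gamma<1$ and $\ell\geq s/3$,
we have
\begin{equation}\label{eqn:ell}
\gamma s<\pi\ell,\qquad 2\ell\leq s,\qquad \ell\leq s-1 .
\end{equation}
For an entire function $g$ and $0\leq j<s$, put
\[
G_j(g)=\sum_{n\geq0}\frac{g^{(j)}(n)}{j!}\,x^n .
\]
We first rule out rational generating series.
This step fails for $s=1$, as the function $2^z$ shows.

\begin{lemma}\label{lem:rational}
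Let $g$ be entire with $\tau(g)<\pi\ell$, and suppose $g^{(j)}(n)\in\Qb$ for all
$j<s$ and $n\in\NN$.
If $G_0(g),\ldots,G_{\ell-1}(g)$ are rational, then $g$ is a polynomial.
\end{lemma}

\begin{proof}
There is a nonzero polynomial $P$ such that $P(S)g$ vanishes to order at least
$\ell$ at all large integers. By Carlson's theorem $P(S)g=0$.
By \eqref{eqn:borel}, the Laurent expansion of $P(e^w)\widehat g(w)$ then has no
terms of negative degree. So $\widehat g$ is meromorphic on $\PP^1$, and
\[
g(z)=\sum_\lambda P_\lambda(z)e^{\lambda z}
\qquad(\text{finite sum},\ |\lambda|<\pi\ell)
\]
with $P_\lambda\in\CC[z]$.
We argue by induction on the number of monomials $z^de^{\lambda z}$ in $g$,
the case $g=0$ being trivial.

For each $j<s$ the sequence
\[
g^{(j)}(n)=\sum_\xi R_{\xi,j}(n)\,\xi^n,\qquad
R_{\xi,j}=\sum_{e^\lambda=\xi}\Big(\lambda+\frac d{dz}\Big)^jP_\lambda,
\]
is a linear recurrence sequence with algebraic terms.
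Hence $R_{\xi,j}\in\Qb[z]$, and $\xi$ is algebraic if $R_{\xi,j}\neq0$.

Fix a value $\xi=e^\lambda$ with $P_\lambda\neq0$, and let $d$ be the largest degree
among the $P_\lambda$ belonging to it. Say that this degree is attained at
$\lambda_1,\ldots,\lambda_k$, with leading coefficients $a_1,\ldots,a_k$.
The $\lambda_i$ are congruent modulo $2\pi i$ and have modulus less than
$\pi\ell$, so $k\leq\ell$. The coefficient of $z^d$ in $R_{\xi,j}$ is
\[
m_j=a_1\lambda_1^j+\cdots+a_k\lambda_k^j .
\]
By \eqref{eqn:ell}, the numbers $m_0,\ldots,m_{2k-1}$ are algebraic.
The matrix $(m_{i+j})_{0\leq i,j<k}$ has determinant
$\prod_ia_i\prod_{i<j}(\lambda_i-\lambda_j)^2\neq0$.
In particular some $m_j$ is nonzero, so $\xi$ is algebraic.
If $\prod_i(X-\lambda_i)=X^k+\sum_{i<k}b_iX^i$, then
$m_{j+k}+\sum_ib_im_{i+j}=0$ for $0\leq j<k$.
So the $b_i$ are algebraic, and hence so are the $\lambda_i$.
By the Hermite--Lindemann theorem, $k=1$ and $\lambda_1=0$.
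Since $a_1=m_0$ is algebraic, the induction hypothesis applies to $g-a_1z^d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\mathcal M$ be the $\Qb$-span of the functions $z^af(z+b)$ with $a,b\in\NN$.
Each $g\in\mathcal M$ has type less than $\pi\ell$.
Each series $G_j(g)$ is a $\Qb$-linear combination of series in $\ZZ[[x]]$, so its
coefficients lie in a number field and are $p$-adically bounded for every $p$.

Let $\mathcal Q=\Qb((x))/\Qb(x)$. Make $\mathcal Q^s$ into a differential module
over $\Qb(x)$ by
\[
\nabla(y_0,\ldots,y_{s-1})
=(\partial y_0,\ \partial y_1+y_0,\ \ldots,\ \partial y_{s-1}+y_{s-2}).
\]
For $g\in\mathcal M$, let $G(g)\in\mathcal Q^s$ be the class of
$(G_0(g),\ldots,G_{s-1}(g))$. Directly from the definitions,
\begin{equation}\label{eqn:intertwine}
G(zg)=\nabla G(g),\qquad G(Sg)=x^{-1}G(g).
\end{equation}
Let $W$ be the $\Qb(x)$-span of $G(\mathcal M)$.
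By \eqref{eqn:intertwine} it is the submodule generated by $G(f)$, and each of its
elements has a nonzero scalar multiple in $G(\mathcal M)$.

Because \eqref{eqn:difference} is an identity of entire functions, we may apply
$G$ to it. We get
\[
\sum_{a,b}c_{ab}\,\nabla^a\big(x^{-b}G(f)\big)=0 .
\]
This is a nontrivial differential equation for $G(f)$, so $W$ is
finite-dimensional.
The coordinates of the elements of $W$ therefore span a finite-dimensional
subspace $W'\subset\mathcal Q$. It is stable under $\partial$, and it is generated as
a differential module by the classes of $F_0,\ldots,F_{s-1}$.
So each $F_j$ satisfies a linear differential equation over $\Qb(x)$.
Having integer coefficients of at most exponential growth, it is a $G$-function.
This proves the first assertion.

Now assume (iii), and suppose that $f$ is not a polynomial.
By Lemma~\ref{lem:rational} we have $W\neq0$.
The same lemma shows that the projection of $W$ to its first $\ell$ coordinates is
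injective. Indeed, if these coordinates of $G(g)$ vanish, then $g$ is a polynomial
and $G(g)=0$.

Let $V\subset W$ be an irreducible submodule.
Choose a basis $G(g_1),\ldots,G(g_r)$ of $V$ with $g_i\in\mathcal M$, and let
$A\in M_r(\Qb(x))$ be given by $\nabla G(g_i)=\sum_kA_{ik}G(g_k)$.
Let $u_j$ be the column vector with entries $G_j(g_1),\ldots,G_j(g_r)$, and put
$u_{-1}=0$. By the definition of $\nabla$,
\begin{equation}\label{eqn:chain}
\partial u_j+u_{j-1}-Au_j\quad\text{is rational for }0\leq j<s .
\end{equation}
Let $j$ be the least index for which $u_j$ is not rational.
By the injectivity just noted, $j<\ell$. Hence $j+1<s$ by \eqref{eqn:ell}.

The first $j$ coordinates vanish on $V$. So the coordinate of index $j$ is a
nonzero morphism of differential modules $V\to W'$, and it is injective because
$V$ is irreducible.
Thus $V$ is an irreducible factor of the minimal equation of one of
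$F_0,\ldots,F_{s-1}$.
It follows that $A$ is Fuchsian with rational exponents and, by (iii), has a
Frobenius structure at arbitrarily large primes.

By \eqref{eqn:chain}, the vectors $u=u_j$ and $v=u_{j+1}$ satisfy the hypotheses of
Theorem~\ref{thm:log}. But both are $p$-adically bounded for every $p$.
This contradiction proves the theorem.
\end{proof}

\section{Equations of geometric origin}\label{sec:geometry}

An irreducible system is \emph{of geometric origin} if its module is a composition
factor of $H^i_{\mathrm{dR}}(X/\Qb(x))$, with the Gauss--Manin connection, for some
smooth projective variety $X$ over $\Qb(x)$.
Such a system is Fuchsian with rational exponents.

The \emph{Bombieri--Dwork conjecture} predicts that every irreducible factor of the
minimal equation of a $G$-function is of geometric origin (cf.\ \cite{andre}).
\emph{Christol's conjecture} predicts that every $G$-function in $\ZZ[[x]]$ is the
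diagonal of a rational function of several variables.
The irreducible factors attached to a diagonal are known to be of geometric origin
(cf.\ \cite{christol15}, and \cite[Chapter~II]{andre} for the passage from open to
projective varieties).

The next fact is well known. We recall the argument, since we need it for
overconvergent Frobenius structures.

\begin{proposition}\label{prop:geometric}
An irreducible system of geometric origin has a Frobenius structure at all
sufficiently large primes.
\end{proposition}

\begin{proof}
Let $M$ be a Gauss--Manin module, with composition factors $V_1,\ldots,V_k$.
For large $p$, the variety $X$ spreads out to a smooth projective family over an
open subset of the affine line over the integers of some $L$, with nonempty
special fibre.
By Berthelot's theorem \cite[Th\'eor\`eme~5]{berthelot}, for suitable $\Sigma$ and
$q$ the resulting differential module $M_R$ over $R$ satisfies
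$\varphi^*M_R\cong M_R$.

Enlarge $L$ and $\Sigma$ so that the composition series is defined over $R$.
The modules $V_{i,R}$ are solvable, so they are irreducible by
Lemma~\ref{lem:compare}(b). Thus $M_R$ has length $k$.
The $k$ nonzero modules $\varphi^*V_{i,R}$ are the graded pieces of a filtration of
$\varphi^*M_R\cong M_R$.
By the Jordan--H\"older theorem they are a permutation of the $V_{i,R}$, up to
isomorphism. Hence some power of $\varphi^*$ fixes each $V_{i,R}$.
In matrices this is \eqref{eqn:frob}, with $q$ replaced by a power.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Let $s\geq2$, and let $f$ be $s$-times integer-valued with $\tau(f)<\gamma s$.
By Theorem~\ref{thm:main}, the $F_j$ are $G$-functions in $\ZZ[[x]]$.
Under either conjecture their irreducible factors are of geometric origin, so
(iii) holds by Proposition~\ref{prop:geometric}.
Hence $f$ is a polynomial, and $\theta_s\geq\gamma s$.
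Theorem~\ref{thm:sharp} supplies transcendental examples of type exactly $\gamma s$.
\end{proof}

\begin{remark*}
Condition (iii) was used only to apply Theorem~\ref{thm:log}.
An unconditional solution of Gelfond's problem would therefore follow from this
statement, which we leave open: if $A$ is irreducible, and $u$ and $v$ are vectors
of $G$-functions with algebraic integer coefficients such that $\partial u-Au$ and
$\partial v-Av+u$ are rational, then $u$ is rational.
\end{remark*}

\end{document}
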